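\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{ass}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\sE}{\mathsf E}
\newcommand{\sM}{\mathsf M}
\newcommand{\su}{\mathsf u}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ols}{\mathrm{OLS}}
\newcommand{\wls}{\mathrm{WLS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vect}{vec}

\title{\textsc{\large The EM Algorithm for Large Approximate Dynamic Factor Models:\\
Convergence to the Global Maximum and Limit Theory\\ for Arbitrary Growth of $n$ and $T$}}
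\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Quasi Maximum Likelihood (QML) estimation of an approximate dynamic factor model for $n$ series and $T$ periods, computed by the EM algorithm and the Kalman smoother. Let $n,T\to\infty$ at arbitrary relative rates. Assuming four moments and weak dependence, we prove that: (i) the QML estimator exists and is unique up to rotation, and the EM algorithm, started from principal components or at random, converges to it geometrically with a ratio that tends to zero; (ii) the estimated loadings fluctuate like Ordinary Least Squares estimates around a pseudo-true value, whose bias of order $1/n$ is explicit. Under two further conditions on the idiosyncratic components, (iii) the estimated factors fluctuate like Weighted Least Squares estimates around a pseudo-true value, whose bias of order $1/T$ is explicit. It follows that $\sqrt T/n\to0$ and $\sqrt n/T\to0$ are the sharp conditions for asymptotic normality around the truth, and that neither is needed in a correctly specified model.

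\medskip\noindent\textit{Keywords:} Dynamic factor model; EM algorithm; Kalman smoother; pseudo-true value; asymptotic bias.
\end{abstract}

\section{Introduction}

Factor models describe a large panel of time series by a few latent variables. With $r$ factors,
\begin{equation}\label{model}
x_{it}=\lambda_i'F_t+\xi_{it},\qquad i=1,\dots,n,\quad t=1,\dots,T,
\end{equation}
where $\lambda_i$ is the vector of loadings, $F_t$ is the vector of factors, and the idiosyncratic components $\xi_{it}$ may be weakly correlated over $i$ and $t$. A standard way to estimate \eqref{model} is to act as if $F_t$ were a Gaussian VAR and the $\xi_{it}$ were independent Gaussian variables. The resulting quasi-likelihood is maximized by the Expectation Maximization (EM) algorithm, with the Kalman smoother as its E-step.

The limit theory of this procedure is due to Barigozzi and Luciani (2024), henceforth BL. Their Propositions 2 and 3 give the rates $\min(n/\log^{2/\delta}T,\sqrt T)$ for the loadings and $\min(\sqrt n,T/\sqrt{\log n})$ for the factors, where $\delta$ is a tail exponent. They give asymptotic normality of the loadings if $\sqrt T\log^{2/\delta}T/n\to0$, and of the factors if $\sqrt{n\log n}/T\to0$. Both propositions assume exponential-type tails and that the conditional mean of the factors given the data is linear. We remove the logarithms, these two assumptions, and the restrictions on $(n,T)$. There are three contributions.

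First, once rotations are factored out, the EM map is a contraction whose ratio tends to zero. With probability tending to one the quasi-likelihood has a single maximizer up to rotation, and the algorithm converges to it. This remains true if the initial loadings are drawn at random. The bounds hold for all iterations at once, so they cover any stopping rule.

Second, along every path of $(n,T)$, the QML estimator of the loadings equals a pseudo-true value plus the error of the infeasible Ordinary Least Squares (OLS) estimator, up to $o_p(T^{-1/2})$. Four moments suffice. We compute the $1/n$ bias of the pseudo-true value, and show that in an exact factor model there is no bias of any order.

Third, we prove the parallel result for the factors, with the infeasible Weighted Least Squares (WLS) estimator in place of OLS and a bias of order $1/T$. There is no bias of any order if the idiosyncratic components are Gaussian and serially independent. The result for a given date uses a cross-sectional mixing condition that BL do not impose. We show by example that it cannot simply be dropped. Without it, the sharp rate holds on average over dates, and so does the equivalence with WLS when $\sqrt n/T\to0$.

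Section \ref{s:lit} discusses earlier work, Section \ref{s:em} describes the algorithm, and Section \ref{s:ass} lists the assumptions. The results are in Section \ref{s:res}, and Section \ref{s:end} concludes. Proofs are in the Appendix.

\section{Related literature}\label{s:lit}

Doz, Giannone and Reichlin (2012) proved average consistency of the QML factor estimates along any path of $(n,T)$, without a limit distribution. For the static model with independent errors, Bai and Li (2012) proved asymptotic normality of the loadings with no restriction on $(n,T)$; their theorem on the factors does have one. For the static approximate model, Bai and Li (2016) and Barigozzi (2024) require $\sqrt T/n\to0$ for the loadings, and the former require $\sqrt n/T\to0$ for the factors. These papers concern a maximizer of the likelihood, not the iterates of an algorithm. BL connect the two in the dynamic model, by showing that both are close to the infeasible OLS estimator.

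The same growth conditions go back to Bai (2003) for Principal Components (PC), and remain the standard ones; see Barigozzi and D'Innocenzo (2026). Biases of order $1/n$ and $1/T$ caused by idiosyncratic correlation are known for related estimators; see Bai (2009) for interactive effects and Lyu and Yuan (2025) for PC. We are not aware of earlier bias expansions for the EM or QML estimators of the dynamic model, or of central limit theorems for them that hold along every path.

Our proofs borrow several ideas. Comparing a sample EM map with a population one is the method of Balakrishnan, Wainwright and Yu (2017), and pseudo-true values are from White (1982). Roweis (1998) related EM to an iteration on subspaces. Liu, Rubin and Wu (1998) showed that redundant parameters, here the rotation, can speed up EM. Fan and Liao (2022) showed that any cross-sectional weights correlated with the loadings recover the factor space. Wu and Zhou (2019) studied random initialization for Gaussian mixtures. Opschoor and van Dijk (2025) document slow convergence of EM in low-noise factor models. This does not conflict with our results, in which $n$ and $T$ are large and the idiosyncratic variances are bounded away from zero.

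\subsection*{Notation}
We write \eqref{model} as $X=F\Lambda'+\Xi$, where $X$ and $\Xi$ are $T\times n$ with columns $x_i$ and $\xi_i$. Rows are written as column vectors, such as $F_t,X_t,\Xi_t,\lambda_i$. The symbols $|\cdot|$, $\|\cdot\|$, $\|\cdot\|_F$ denote the Euclidean, spectral and Frobenius norms. For a matrix with $n$ rows, $\|Y\|_n=\|Y\|_F/\sqrt n$; for one with $T$ rows, $\|Y\|_T=\|Y\|_F/\sqrt T$. We put $Y_t^{[p]}=(Y_t',\dots,Y_{t-p}')'$, with $Y_s=0$ for $s\le0$. Limits are taken as $\min(n,T)\to\infty$, and the model may change with $(n,T)$. Throughout,
\[
\alpha=T^{-1/2}+n^{-1},\qquad \beta=n^{-1/2}+T^{-1},\qquad \rho=\min(\alpha,\beta)^{1/2}.
\]
Note that $\min(n,T)^{-1/2}\le\rho\le\sqrt2\,\min(n,T)^{-1/4}$.

\section{Estimation via the EM algorithm}\label{s:em}

As in the theory of BL, the data have mean zero and the integers $r$ and $p$ are given. The working model is
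\[
X_t=Lf_t+e_t,\quad e_t\sim\mathcal N(0,\diag(v)),\qquad
f_t=\sum_{h=1}^pA_hf_{t-h}+u_t,\quad u_t\sim\mathcal N(0,\Gamma),
\]
with independent shocks and $f_t=0$ for $t\le0$. Its parameter is $\varphi=(L,v,A,\Gamma)$, where $A=(A_1\cdots A_p)$. The only constraints are $\Gamma\succ0$ and $v_i\ge v_*$, for a fixed $v_*>0$. We denote by $\ell(\varphi)$ the log-likelihood of $X$, without the $2\pi$ term.

\subsection{E-step and Kalman smoother}
Let $B=\diag(v)^{-1}L$ and $J=L'B/n$. Let $Q$ be the precision matrix of $(f_1',\dots,f_T')'$. It is block-banded with bandwidth $p$, and its blocks are polynomials in $A$ and $\Gamma^{-1}$. Given $X$, the factors of the working model have covariance $V$ and $T\times r$ mean $M$, where
\begin{equation}\label{estep}
V=(I_T\otimes nJ+Q)^{-1},\qquad \vect(M')=V\vect(B'X').
\end{equation}
The Kalman smoother computes $M$ and the time average $\Pi$ of the conditional covariance matrices of $f_t^{[p]}$. We write $P$ for the leading $r\times r$ block of $\Pi$.

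\subsection{M-step}
Let $\cS=T^{-1}\sum_tM_t^{[p]}M_t^{[p]\prime}+\Pi$, partitioned with leading block $\cS_{00}=S=M'M/T+P$. The new parameter is
\begin{equation}\label{mstep}
\begin{gathered}
l_i=S^{-1}M'x_i/T,\qquad v_i=\max(s_i,v_*),\qquad A=\cS_{01}\cS_{11}^{-1},\qquad \Gamma=S-A\cS_{10},\\
s_i=\min_l\{|x_i-Ml|^2/T+l'Pl\}=|x_i|^2/T-l_i'Sl_i .
\end{gathered}
\end{equation}
For $T>p$ this is the unique maximizer of the expected complete-data log-likelihood. Hence an iteration strictly increases $\ell$ unless it leaves $\varphi$ unchanged.

\subsection{Initial values}
The iterates are $\varphi^{(0)},\varphi^{(1)},\dots$, and we consider two starts. In the \emph{PC start}, $\varphi^{(0)}$ is \eqref{mstep} with $M$ equal to the first $r$ principal components and $\Pi=0$. In the \emph{random start}, $L$ has i.i.d.\ $\mathcal N(0,1)$ entries independent of the data, all $v_i$ equal a constant $v_0\ge v_*$, $A=0$, and $\Gamma=I_r$.

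\section{The Large Approximate Dynamic Factor Model}\label{s:ass}

\subsection{Main assumptions}
Let $K$ be a constant independent of $n$ and $T$. A family $\{y_a\}$ has \emph{summable cumulants of order $m$} if $\sup_{a_1}\sum_{a_2,\dots,a_m}|\mathrm{cum}(y_{a_1},\dots,y_{a_m})|\le K$. The assumptions are required for large $n$ and $T$.

\begin{ass}[\textsc{Loadings and factors}]\label{a1}
(a) $|\lambda_i|\le K$ and $\Lambda'\Lambda/n\succeq K^{-1}I$.
(b) The entries of $F$ have mean zero and summable cumulants of orders 2 and 4, and $T^{-1}\sum_t\E[F_t^{[p]}F_t^{[p]\prime}]\succeq K^{-1}I$.
\end{ass}

\begin{ass}[\textsc{Idiosyncratic components}]\label{a2}
The entries of $\Xi$ have mean zero and summable cumulants of orders 2 and 4. The matrix $\Gamma^\xi=\E[\Xi_t\Xi_t']$ does not depend on $t$, and its diagonal entries satisfy $\sigma_i^2\ge v_*+K^{-1}$.
\end{ass}

\begin{ass}[\textsc{Independence}]\label{a3}
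$F$ and $\Xi$ are independent.
\end{ass}

The factors need not follow a VAR. A stable VAR whose innovations are i.i.d., with nonsingular covariance and four moments, satisfies Assumption \ref{a1}(b). Assumption \ref{a2} corresponds to parts (a), (b) and (d) of Assumption 2 in BL. Their part (d) is displayed in terms of raw moments, and in that form it forces $n$ and $T$ to be of the same order. We read it as a condition on cumulants, which is how they describe it.

\subsection{Additional assumptions}
The next two assumptions are used only for the factors at a given date.

\begin{ass}[\textsc{Cross-sectional mixing}]\label{a4}
Let $\pi_{ij}$ be the supremum of the correlations between square-integrable functions of $\xi_i$ and of $\xi_j$. Then $\max_i\sum_j\pi_{ij}\le K$.
\end{ass}

\begin{ass}[\textsc{Individual series}]\label{a5}
For each $i$, the family $\{\xi_{it},\xi_{it}^2:t\le T\}$ has summable cumulants of orders 2, 3 and 4.
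\end{ass}

Assumption \ref{a4} holds, whatever the distribution, if each series is independent of all but a bounded number of the others. For jointly Gaussian vectors the maximal correlation is the largest canonical correlation (Kolmogorov and Rozanov, 1960). So it also holds for Gaussian panels in which $\Cov(\xi_i)$ is bounded below and $\sum_j\|\E[\xi_i\xi_j']\|$ is bounded. Assumption \ref{a5} involves eight moments, and follows from the serial mixing and tail conditions of BL.

\subsection{Identification}
For invertible $H$, the \emph{rotation} $(L,A_h,\Gamma)\mapsto(LH,H^{-1}A_hH,H^{-1}\Gamma H^{-1\prime})$ leaves $\ell$ unchanged. It turns $M$ into $MH^{-1\prime}$ and commutes with the EM iteration. We therefore compare an estimate with the truth after aligning it. Put
\[
W=\diag(\sigma_i^{-2}),\quad J_0=\Lambda'W\Lambda/n,\quad S_F=F'F/T,\quad
\Lambda^+=(\Lambda'W\Lambda)^{-1}\Lambda'W,\quad F^+=(F'F)^{-1}F'.
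\]
The \emph{aligned} versions of $L$ and $M$ are
\[
L^a=L(\Lambda^+L)^{-1},\qquad M^a=M(F^+M)^{-1}.
\]
They are invariant under rotations. We write $\wh\Lambda^{(k)}$ and $\wh F^{(k)}$ for the aligned loadings of $\varphi^{(k)}$ and the aligned Kalman smoother computed at $\varphi^{(k)}$. The same quantities at a maximizer of $\ell$ are $\wh\Lambda=\wh\Lambda^{(\infty)}$ and $\wh F=\wh F^{(\infty)}$. The estimators of BL correspond to $k\ge1$. Remark \ref{r:norm} relates alignment to the usual normalization. The infeasible benchmarks are $\lambda_i^{\ols}=F^+x_i$ and $F_t^{\wls}=\Lambda^+X_t$.

\section{Asymptotic properties}\label{s:res}

\subsection{Convergence of the algorithm and consistency}

\begin{prop}[\textsc{Convergence}]\label{p1}
Let Assumptions \ref{a1}--\ref{a3} hold, and fix $\epsilon>0$, $i$ and $t$. There is a constant $C$, independent of $i$ and $t$, such that for $\min(n,T)$ large the following statements hold with probability at least $1-\epsilon$.
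\begin{itemize}
\item[(a)] The function $\ell$ attains its supremum, and any two maximizers differ by a rotation.
\item[(b)] With the PC start, for all $k\ge0$,
\[
\|\wh\Lambda^{(k)}-\wh\Lambda\|_n+\|\wh F^{(k)}-\wh F\|_T+|\wh F^{(k)}_t-\wh F_t|\le(C\rho)^{2k+2},\qquad
|\wh\lambda_i^{(k)}-\wh\lambda_i|\le(C\rho)^{2k+1}.
\]
\item[(c)] With the random start, the same bounds hold with $k+2$ in place of $k$ on the left-hand sides.
\end{itemize}
\end{prop}

Each iteration thus reduces the bound on the distance to the global maximizer by a factor of order $\min(\alpha,\beta)$. Some condition on the start is needed, since $L=0$ is preserved by the algorithm. From now on we use the PC start. All statements also hold for the random start, two iterations later.

\begin{prop}[\textsc{Consistency}]\label{p2}
Under Assumptions \ref{a1}--\ref{a3}, uniformly over $0\le k\le\infty$:
\begin{itemize}
\item[(a)] $\|\wh\Lambda^{(k)}-\Lambda\|_n=O_p(\alpha)$ and $\|\wh F^{(k)}-F\|_T=O_p(\beta)$;
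\item[(b)] $\|\wh F^{(k)}-F^{\wls}\|_T=O_p(n^{-1}+\rho T^{-1/2})$, which is $o_p(n^{-1/2})$ if $\sqrt n/T\to0$;
\item[(c)] the estimated common component $\wh\chi^{(k)}=ML'$ at $\varphi^{(k)}$ equals $\wh F^{(k)}G^{(k)}\wh\Lambda^{(k)\prime}$, where $G^{(k)}=I_r+O_p(n^{-1}+T^{-1})$.
\end{itemize}
\end{prop}

By part (c), a single rotation aligns both the loadings and the factors, up to $O_p(n^{-1}+T^{-1})$. Under assumptions that do not include linearity and exponential tails, the rate of BL for the factors is $\min(\sqrt n,\sqrt T)$; part (a) gives $\min(\sqrt n,T)$ on average over dates.

\subsection{Asymptotic normality and bias}

The \emph{pseudo-true loadings} $\Lambda^\circ$ are the aligned loadings of a maximizer of $\E[\ell(\varphi)]$.

\begin{prop}[\textsc{Loadings}]\label{p3}
Under Assumptions \ref{a1}--\ref{a3}, $\Lambda^\circ$ exists and is unique for $n,T$ large. Along every path of $(n,T)$:
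\begin{itemize}
\item[(a)] for any given $i$, and also in the norm $\|\cdot\|_n$,
\[
\wh\lambda_i-\lambda_i^\circ=(\lambda_i^{\ols}-\lambda_i)+O_p(\rho T^{-1/2});
\]
\item[(b)] uniformly in $i$, $\lambda_i^\circ=\lambda_i+b_i/n+O(n^{-3/2})$, where $b_i=O(1)$ is row $i$ of
\[
b=(I_n-\Lambda\Lambda^+)\,\Gamma^\xi W\Lambda\,J_0^{-1}(\E S_F)^{-1};
\]
\item[(c)] $\Lambda^\circ=\Lambda$ if distinct entries of $\Xi$ are uncorrelated and $F_t$ is a VAR$(p)$ started at zero, with white noise innovations of nonsingular covariance.
\end{itemize}
\end{prop}

The bias $b$ vanishes whenever $\Gamma^\xi$ is diagonal, whatever the heteroskedasticity and the serial correlation.

For the factors we condition on $F$. Given a $T\times r$ matrix $M$, let $l_i(M)$ and $e_i(M)$ be the coefficient and the residual vector in the regression of $x_i$ on $M$. Put $v_i(M)=\max(|e_i(M)|^2/T,v_*)$. The \emph{pseudo-true factors} $F^\circ$ are the aligned solution, with $\|M-F\|_T\le T^{-1/2}$, of
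\begin{equation}\label{score}
\E\Big[\sum_{i=1}^n e_i(M)\,l_i(M)'/v_i(M)\,\Big|\,F\Big]=0.
\end{equation}
The sum is the Gaussian score for the factors after the loadings and variances have been concentrated out.

\begin{prop}[\textsc{Factors}]\label{p4}
Under Assumptions \ref{a1}--\ref{a3}, $F^\circ$ exists and is unique with probability tending to one. For any given $t$, along every path of $(n,T)$:
\begin{itemize}
\item[(a)] under Assumption \ref{a4},
\[
\wh F_t-F_t^\circ=(F_t^{\wls}-F_t)+o_p(n^{-1/2});
\]
\item[(b)] under Assumption \ref{a5}, $F_t^\circ=F_t+c_t/T+O_p(T^{-3/2})$, where $c_t=O_p(1)$ is row $t$ of
\[
c=(I_T-FF^+)(\mathcal RFS_F^{-1}-\kappa)J_0^{-1},\qquad
\mathcal R=\frac1n\sum_{i=1}^n\frac{\E[\xi_i\xi_i']}{\sigma_i^2},\qquad
\kappa=\frac1n\sum_{i=1}^n\frac{\E[\xi_i|\xi_i|^2]\,\lambda_i'}{\sigma_i^4};
\]
\item[(c)] if the vectors $\Xi_t$ are i.i.d.\ Gaussian, Assumptions \ref{a4} and \ref{a5} hold and $F^\circ=F$.
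\end{itemize}
\end{prop}

The term in $\mathcal R$ is due to serial correlation. The term in $\kappa$ is due to skewness, and arises because the weights $1/v_i$ are estimated.

To pass to limit distributions, suppose that the benchmarks satisfy
\begin{equation}\label{clt}
\sqrt T(\lambda_i^{\ols}-\lambda_i)\stackrel d\to\mathcal N(0,\mathcal V_i),\qquad
\sqrt n(F_t^{\wls}-F_t)\stackrel d\to\mathcal N(0,\mathcal W_t).
\end{equation}
BL derive the first limit from serial mixing and assume the second; $\mathcal V_i$ and $\mathcal W_t$ are their covariance matrices.

\begin{cor}\label{c1}
Let Assumptions \ref{a1}--\ref{a3} hold and, for the statements involving the factors, Assumptions \ref{a4} and \ref{a5}. Let $k\in\{1,2,\dots,\infty\}$ be chosen by any rule, possibly depending on the data. Along every path of $(n,T)$:
\begin{itemize}
\item[(a)] $\wh\lambda_i^{(k)}=\lambda_i^{\ols}+b_i/n+o_p(\alpha)$ and $\wh F_t^{(k)}=F_t^{\wls}+c_t/T+o_p(\beta)$;
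\item[(b)] if \eqref{clt} holds and $k\ge2\log\max(n,T)/\log\min(n,T)$, then
\[
\sqrt T(\wh\lambda_i^{(k)}-\lambda_i^\circ)\stackrel d\to\mathcal N(0,\mathcal V_i),\qquad
\sqrt n(\wh F_t^{(k)}-F_t^\circ)\stackrel d\to\mathcal N(0,\mathcal W_t);
\]
\item[(c)] $\wh\chi_{it}^{(k)}-\lambda_i'F_t=F_t'(\lambda_i^{\ols}-\lambda_i)+\lambda_i'(F_t^{\wls}-F_t)+o_p(n^{-1/2}+T^{-1/2})$.
\end{itemize}
\end{cor}

By part (a), one iteration gives the limits in \eqref{clt} around the truth when $\sqrt T/n\to0$ and $\sqrt n/T\to0$, respectively. It gives them around $\lambda_i+b_i/n$ and $F_t+c_t/T$ when these ratios are bounded. When they diverge, $n(\wh\lambda_i^{(k)}-\lambda_i)=b_i+o_p(1)$ and $T(\wh F_t^{(k)}-F_t)=c_t+o_p(1)$. In a correctly specified model, part (b) gives both limits around the truth with no restriction on $(n,T)$. A bounded number of iterations is enough for this whenever $n$ and $T$ are each at most a power of the other.

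\begin{rem}[Sharpness]
Let $r=1$, $\lambda_i=\sigma_i=1$, let $F_t$ be i.i.d.\ $\mathcal N(0,1)$, and let $\Xi$ be Gaussian. If the $\Xi_t$ are i.i.d., half of the series form independent pairs with correlation $\tau$, and the rest are independent, then $b_i=\pm\tau/2$. If instead the series are independent MA(1) processes with first autocorrelation $\tau$, then $c_t=\tau(F_{t-1}+F_{t+1})+o_p(1)$ for $1<t<T$. So the rates $\alpha$ and $\beta$ are attained, and the conditions $\sqrt T/n\to0$ and $\sqrt n/T\to0$ cannot be weakened in general. Since $\Lambda^+b=0$ and $F^+c=0$, no other rotation removes these biases.
\end{rem}

\begin{rem}[Normalization]\label{r:norm}
BL state their results without a rotation. For this the truth must be normalized in the sample, as in their simulations. Indeed, for $r=1$, an estimator with unit sample second moment estimates $F_t/S_F^{1/2}$, which typically differs from $F_t$ by a term of order $T^{-1/2}$ even when $\E[F_t^2]=1$. Suppose then that both the true and the estimated common components are factorized with orthonormal factors, orthogonal loadings and matching signs, and that the eigenvalues of $S_F\Lambda'\Lambda/n$ stay apart. The normalizing rotation is a locally Lipschitz function of the Gram matrices of the factors and of the loadings. By Propositions \ref{p1}--\ref{p3}, for $k\ge1$ the normalized Gram matrices of $\wh F^{(k)}G^{(k)}$ and $\wh\Lambda^{(k)}$ are within $O_p(n^{-1}+\rho T^{-1/2})$ of $S_F$ and $\Lambda'\Lambda/n$. This is $o_p(T^{-1/2})$ if $\sqrt T/n\to0$, and $o_p(n^{-1/2})$ if $\sqrt n/T\to0$. The unrotated limit theorems therefore hold under these two conditions.
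\end{rem}

\begin{rem}[The lower bound on the variances]
The parameter space of BL also bounds the variances below. A theory for all paths needs such a bound: if $\lambda_i=1$, $\xi_{it}=\pm1$ and $n>2^T$, two series coincide and the unconstrained likelihood is unbounded. If $|\xi_i|^2/T-\sigma_i^2$ and $F'\xi_i/T$ are $o_p(1)$ uniformly in $i$, then \eqref{mstep} and the proof of Proposition \ref{p1} give $s_i=\sigma_i^2+o_p(1)$ uniformly in $i$ and $k$. The bound is then never active, and the results on the iterates from the PC start apply to the unconstrained algorithm.
\end{rem}

\begin{rem}[Assumption \ref{a4} cannot be dropped]\label{r:ex}
Let $n=T$, $r=1$, $\lambda_i=1$. Let $F_t$, $\zeta_i$ and $\xi_{it}$ ($t\ge2$) be i.i.d.\ $\mathcal N(0,1)$, and let $\varsigma$ be an independent symmetric sign. Put $\xi_{i1}=\varsigma\varsigma_i|\zeta_i|$, where $\varsigma_i=\pm1$ according to whether $\sum_{t\ge2}\xi_{it}^2$ is above or below its median. Every series and every cross-section of $\Xi$ is i.i.d.\ Gaussian. Assumptions \ref{a1}--\ref{a3} and \ref{a5} hold, and $F^\circ=F$. Nevertheless $\sqrt n(\wh F_1-F_1^{\wls})=-\varsigma\,2\sqrt2/\pi+o_p(1)$; see Appendix \ref{app:ex}.
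\end{rem}

\section{Concluding remarks}\label{s:end}
Up to rotation, the EM algorithm for a large dynamic factor model is a contraction. This identifies its limit as the global QML estimator, and reduces the limit theory to a single iteration from a pseudo-true value. The resulting expansions hold for every relative size of $n$ and $T$. We have not treated weak factors, estimated means or missing observations. Nor have we constructed estimators of $b$ and $c$, which feasible inference would need when these biases are not negligible.

\begingroup\small
\section*{References}
\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Bai, J. (2003). Inferential theory for factor models of large dimensions. \emph{Econometrica} 71, 135--171.

Bai, J. (2009). Panel data models with interactive fixed effects. \emph{Econometrica} 77, 1229--1279.

Bai, J. and K. Li (2012). Statistical analysis of factor models of high dimension. \emph{Ann. Statist.} 40, 436--465.

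Bai, J. and K. Li (2016). Maximum likelihood estimation and inference for approximate factor models of high dimension. \emph{Rev. Econ. Stat.} 98, 298--309.

Balakrishnan, S., M. J. Wainwright and B. Yu (2017). Statistical guarantees for the EM algorithm: from population to sample-based analysis. \emph{Ann. Statist.} 45, 77--120.

Barigozzi, M. (2024). Asymptotic equivalence of principal components and quasi maximum likelihood estimators in large approximate factor models. arXiv:2307.09864.

Barigozzi, M. and E. D'Innocenzo (2026). High-dimensional approximate factor models with score-driven dynamics: estimation and inference. arXiv:2611.20030.

Barigozzi, M. and M. Luciani (2024). Quasi maximum likelihood estimation and inference of large approximate dynamic factor models via the EM algorithm. arXiv:1910.03821 (first posted 2019); FEDS 2024-086.

Doz, C., D. Giannone and L. Reichlin (2012). A quasi-maximum likelihood approach for large, approximate dynamic factor models. \emph{Rev. Econ. Stat.} 94, 1014--1024.

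Fan, J. and Y. Liao (2022). Learning latent factors from diversified projections and its applications to over-estimated and weak factors. \emph{J. Amer. Statist. Assoc.} 117, 909--924.

Kolmogorov, A. N. and Yu. A. Rozanov (1960). On strong mixing conditions for stationary Gaussian processes. \emph{Theory Probab. Appl.} 5, 204--208.

Liu, C., D. B. Rubin and Y. N. Wu (1998). Parameter expansion to accelerate EM: the PX-EM algorithm. \emph{Biometrika} 85, 755--770.

Lyu, Z. and M. Yuan (2025). Weak factor analysis via temporally weighted PCA. arXiv:2508.15675.

Neal, R. M. and G. E. Hinton (1998). A view of the EM algorithm that justifies incremental, sparse, and other variants. In \emph{Learning in Graphical Models}, 355--368. Kluwer.

Opschoor, D. and D. van Dijk (2025). Slow expectation--maximization convergence in low-noise dynamic factor models. \emph{J. Appl. Econometrics} 40, 829--845.

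Roweis, S. (1998). EM algorithms for PCA and SPCA. \emph{Advances in Neural Information Processing Systems} 10.

White, H. (1982). Maximum likelihood estimation of misspecified models. \emph{Econometrica} 50, 1--25.

Wu, Y. and H. H. Zhou (2019). Randomly initialized EM algorithm for two-component Gaussian mixture achieves near optimality in $O(\sqrt n)$ iterations. arXiv:1908.10935.
\par\endgroup

\appendix
\numberwithin{equation}{section}

\section{Further details on estimation}

\paragraph{Aligned maps.}
A \emph{state} is a pair $z=(U,\Pi)$ with $F'U=0$ and $\Pi\succeq0$. It stands for the E-step output $(M,\Pi)$ with $M=F+U$ aligned. Let $\sE$ be the E-step followed by the rotation that aligns $M$. Let $\sM$ be the M-step followed by the rotation that aligns $L$. Since EM commutes with rotations, alternating $\sE$ and $\sM$ produces the aligned EM iterates. If $\|Z\|_T$ is small, the aligned version of $F+Z$ is $F+\su(Z)$, where
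\begin{equation}\label{u}
\su(Z)=(F+Z)(I+F^+Z)^{-1}-F=(Z-FF^+Z)(I+F^+Z)^{-1}.
\end{equation}
With $\theta=(A,\Gamma^{-1})$, we measure states and parameters by
\[
\|z\|=\|U\|_T+\sqrt n\,\|\Pi\|,\qquad
d(\varphi,\wt\varphi)=\|L-\wt L\|_n+\|B-\wt B\|_n+n^{-1/2}\|\theta-\wt\theta\|.
\]
We use three families of sets:
\begin{align*}
\cB_R&=\{z:\|z\|\le R\rho\},\qquad
\cZ_R=\{z:\|U\|_T\le R,\ \|\Pi\|\le R,\ \cS(z)\succeq R^{-1}I\},\\
\cO_R&=\{\varphi:\ \|L\|_n,\ \|B\|_n,\ \|\theta\|,\ \|J^{-1}\|,\ \|(\Lambda'B/n)^{-1}\|\le R\}.
\end{align*}

\paragraph{Regular data.}
Put $B_0=W\Lambda$, $N_0=F^{\wls}-F=\Xi B_0(\Lambda'B_0)^{-1}$, $g_i=\lambda_i^{\ols}-\lambda_i=F^+\xi_i$, and
\[
\eta=\frac{\|\Xi\|}{\sqrt{nT}},\qquad \delta_i=\frac{|\xi_i|^2}T-\sigma_i^2,\qquad
\bar\delta^2=\frac1n\sum_i\delta_i^2,\qquad
\omega_t^2=1+\sum_s2^{-|s-t|}\Big(|F_s|^2+\frac{|\Xi_s|^2}n\Big).
\]
The data are \emph{regular} if Assumption \ref{a1}(a) holds, $v_*\le\sigma_i^2\le K$, and
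\begin{equation}\label{reg}
K^{-1}I\preceq\cS(0)\preceq KI,\qquad \eta+\bar\delta\le K\rho,\qquad n^{-1/2}\le\rho.
\end{equation}
By Lemma \ref{l1}, this event has probability at least $1-\epsilon$ after enlarging $K$, and we work on it. Positive constants $C,C_1$ depend only on $K,R,r,p,v_*$ and may change from line to line. We always take $\rho$ smaller than a constant depending on the same quantities. The lemmas used below are in Appendix \ref{app:lem}.

\section{Proof of main results}

\subsection{Proof of Proposition \ref{p1}}
Part (a) is Lemma \ref{l5}, which also provides the fixed point $\wh z=\sE\wh\varphi$, $\wh\varphi=\sM\wh z$.

For (b), let $\mathcal P$ project on the first $r$ left singular vectors of $X$. The $(r+1)$th singular value of $X$ is at most $\|\Xi\|$. So $\|(I-\mathcal P)F\Lambda'\|\le2\|\Xi\|$ and $\|\mathcal PF-F\|_T\le C\rho$. By \eqref{u}, the aligned principal components, with $\Pi=0$, form a state $z^{(-1)}\in\cB_C$. The aligned iterates are $\varphi^{(k)}=\sM z^{(k-1)}$ and $z^{(k)}=\sE\varphi^{(k)}$. By Lemmas \ref{l2}, \ref{l3} and \ref{l5}, all the $z^{(k)}$ lie in $\cB_C$, and
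\[
\|z^{(k-1)}-\wh z\|\le(C\rho)^{2k+1},\qquad d(\varphi^{(k)},\wh\varphi)\le(C\rho)^{2k+2}.
\]
The bounds for given $i$ and $t$ follow from the row bounds in Lemmas \ref{l2} and \ref{l3}, because $\delta_i$ and $\omega_t$ have bounded second moments.

For (c), the first E-step gives $M=XL(L'L+v_0I)^{-1}$ and $V=I_T\otimes v_0(L'L+v_0I)^{-1}$. After a rotation these become
\[
M=F\,\frac{\Lambda'L}{\sqrt n}+\frac{\Xi L}{\sqrt n},\qquad V=I_T\otimes\frac{v_0(L'L+v_0I)}n .
\]
The matrix $\Lambda'L/\sqrt n$ has independent $\mathcal N(0,\Lambda'\Lambda/n)$ columns, so it and its inverse are $O_p(1)$. Conditioning on the data gives $\|\Xi L/\sqrt n\|_T=O_p(1)$ and $F^+\Xi L/\sqrt n=O_p(T^{-1/2})$. Hence $F^+M$ and its inverse are $O_p(1)$. Also $L'L/n\to I$ in probability, so $\Pi$ and $\Pi^{-1}$ are $O_p(1)$. Thus $z^{(0)}\in\cZ_R$ with probability at least $1-\epsilon$, for $R$ large. Lemma \ref{l3}(ii) gives $\varphi^{(1)}\in\cO_C$, and Lemma \ref{l2} gives $z^{(1)}\in\cB_C$. The proof of (b) now applies with $z^{(1)}$ in place of $z^{(-1)}$. \qed

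\subsection{Proof of Proposition \ref{p2}}
At $z=0$ the M-step gives $l_i=\lambda_i+g_i$ and $s_i=\sigma_i^2+\delta_i-g_i'S_Fg_i$. The function $s\mapsto1/\max(s,v_*)$ is bounded and Lipschitz, so
\begin{equation}\label{B0}
|B_i-B_{0i}|\le C(|g_i|+|\delta_i|)\qquad\text{at }z=0.
\end{equation}
By Lemma \ref{l1}, the loadings and the matrix $B$ of $\sM0$ are within $O_p(T^{-1/2})$ of $\Lambda$ and $B_0$ in $\|\cdot\|_n$. For $z\in\cB_R$, Lemma \ref{l3} gives $d(\sM z,\sM0)\le C\rho^2\le C\alpha$. Hence, uniformly over $\varphi\in\sM(\cB_R)$, and so uniformly in $k$,
\[
\|L-\Lambda\|_n+\|B-B_0\|_n=O_p(\alpha).
\]
Write $M=(F+Z)H$ with $Z=N+Y$, as in Lemma \ref{l2}. Then $\|N-N_0\|_T=O_p(\rho\alpha)$ and $\|Y\|_T\le C/n$. Also $\|F^+(N-N_0)\|\le C\|\Xi'F/T\|_n\|B-B_0\|_n=O_p(\alpha T^{-1/2})$ and $F^+N_0=O_p((nT)^{-1/2})$. Therefore
\begin{equation}\label{FZ}
F^+Z=O_p(n^{-1}+T^{-1}).
\end{equation}
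By \eqref{u}, $\|\su(Z)-N_0\|_T=O_p(n^{-1}+\rho T^{-1/2})$. Since $n\rho^2/T\le\sqrt n/T+n/T^2$, this proves (b). Part (a) follows from $\|N_0\|_T=O_p(n^{-1/2})$ and $\rho T^{-1/2}\le\rho^2\le\beta$.

For (c), take $L$ aligned, so that $G=F^+M=(I+F^+Z)H$. Alignment means that $(L-\Lambda)'B_0=0$. Hence $I-H=(L-\Lambda)'(B-B_0)(L'B)^{-1}=O_p(\alpha^2)$, and \eqref{FZ} completes the proof. \qed

\subsection{Proof of Proposition \ref{p3}}
Lemma \ref{l6} gives the aligned population maximizer $\varphi^\circ\in\cO_C$. Under the conditions of (c), the covariance of the data is that of the working model at a parameter with $L=\Lambda$. That parameter maximizes $\E\ell$ by the information inequality, which proves (c).

\emph{Step 1: one iteration from $\varphi^\circ$.}
Let $\varphi^1=\sM\sE\varphi^\circ$. By Lemma \ref{l2}, up to a nonrandom rotation the smoother at $\varphi^\circ$ is $\wt M=F+Z$, and its covariance is nonrandom. Moreover $Z$ is a nonrandom linear function, of norm at most $Cn^{-1/2}$, of the vector $y$ of Lemma \ref{l1}. The M-step depends on the data only through
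\[
D_1=\Xi'\wt M/T,\qquad D_2=F'\wt M/T,\qquad \cS,\qquad |x_i|^2/T.
\]
Up to a constant, each entry is $y'\mathcal Ky/T$ with $\operatorname{rank}\mathcal K\le T$ and $\|\mathcal K\|\le C$, so its variance is at most $C/T$. For the entries of $\Xi'Z/T$ we have $\|\mathcal K\|\le Cn^{-1/2}$, so their means are $O(n^{-1/2})$ and their variances are at most $C/(nT)$. Replacing these statistics by their means gives the population M-step, whose aligned output is $\varphi^\circ$.

Let $\epsilon_i$ be the sum of the norms of the deviations of $|x_i|^2/T$, $\wt M'x_i/T$ and $S$ from their means. These means are bounded, and $\E\epsilon_i^2\le C/T$. By \eqref{mstep}, before alignment, $l_i$ differs from its population value by at most $C\epsilon_i$. Likewise $1/v_i$ differs by at most $C\min(1,\epsilon_i+\epsilon_i^2)\le C\epsilon_i$, and hence so does $B_i$. The aligning rotation and $\theta$ are Lipschitz functions of $\Lambda^+L$ and $\cS$. Therefore
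\begin{equation}\label{one}
d(\varphi^1,\varphi^\circ)=O_p(T^{-1/2}).
\end{equation}
Since $X'\wt M/T=\Lambda D_2+D_1$, the aligned loadings are
\begin{equation}\label{LD}
\Lambda^1=(\Lambda+D)(I+\Lambda^+D)^{-1},\qquad \Lambda^\circ=(\Lambda+D^\circ)(I+\Lambda^+D^\circ)^{-1},
\end{equation}
with $D=D_1D_2^{-1}$ and $D^\circ=(\E D_1)(\E D_2)^{-1}$. We have $D_2=S_F+O_p(n^{-1/2})$ and $D_2=\E D_2+O_p(T^{-1/2})$. Write $D_1=\Xi'F/T+\E D_1+(\Xi'Z-\E[\Xi'Z])/T$. Then row $i$ of $D-D^\circ$ is $g_i+O_p((nT)^{-1/2})$, and the same holds in $\|\cdot\|_n$. As $\Lambda^+\Xi'F/T=O_p((nT)^{-1/2})$, we obtain $\Lambda^+(D-D^\circ)=O_p((nT)^{-1/2})$ and $\Lambda^+D=O_p(n^{-1/2})$. So \eqref{LD} gives, for given $i$ and in $\|\cdot\|_n$,
\begin{equation}\label{onerow}
\lambda_i^1-\lambda_i^\circ=g_i+O_p((nT)^{-1/2}).
\end{equation}

\emph{Step 2: part (a).}
By Lemmas \ref{l2} and \ref{l3}, $d(\wh\varphi,\varphi^1)\le C\rho^2d(\wh\varphi,\varphi^\circ)$. With \eqref{one}, this gives $d(\wh\varphi,\varphi^\circ)=O_p(T^{-1/2})$. Then $\|\wh z-\sE\varphi^\circ\|=O_p(\rho T^{-1/2})$. By Lemma \ref{l3}(iii), $\wh\lambda_i-\lambda_i^1=O_p(\rho T^{-1/2})$, and the same holds in $\|\cdot\|_n$. Now use \eqref{onerow}.

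\emph{Step 3: part (b).}
Let $\gamma_i$ be column $i$ of $\Gamma^\xi$; its absolute entries sum to at most $K$. By Lemma \ref{l6}, $\|B^\circ-B_0\|_F\le Cn^{-1/2}$. Hence
\[
\E[\xi_i'N]/T=\gamma_i'B^\circ(\Lambda'B^\circ)^{-1}=n^{-1}\gamma_i'B_0J_0^{-1}+O(n^{-3/2}).
\]
In $Y=\mathcal T(F+N)$ only $N$ is correlated with $\xi_i$. Since $\|\mathcal T\|\le C/n$ and $\E\|N\|_T^2\le C/n$, we get $\E[\xi_i'Y]/T=O(n^{-3/2})$. Also $\E D_2=\E S_F+O(n^{-1})$. Thus $D^\circ=n^{-1}\Gamma^\xi B_0J_0^{-1}(\E S_F)^{-1}+O(n^{-3/2})$, uniformly over rows. By \eqref{LD}, $\Lambda^\circ-\Lambda=(I-\Lambda\Lambda^+)D^\circ(I+\Lambda^+D^\circ)^{-1}$, and (b) follows. \qed

\subsection{Proof of Proposition \ref{p4}}
Let $\E_F$ and $\|\cdot\|_2$ denote the expectation and the $L^2$ norm conditional on $F$. We suppose that $K^{-1}I\preceq S_F\preceq KI$, which for $K$ large has probability tending to one. Let $\mathcal U=\{U:F'U=0,\ \|U\|_T\le T^{-1/2}\}$. Let $B(U)$ be the matrix with rows $l_i/v_i$ given by \eqref{mstep} at the state $(U,0)$, before alignment.

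\emph{Step 1: existence and uniqueness of $F^\circ$.}
By Lemma \ref{l1}, \eqref{star} and \eqref{B0}, for $U,\wt U\in\mathcal U$,
\begin{equation}\label{BU}
\|B_i(U)-B_i(\wt U)\|_2\le CT^{-1/2}\|U-\wt U\|_T,\qquad \|B_i(U)-B_{0i}\|_2\le CT^{-1/2}.
\end{equation}
In particular $\E_F[\Lambda'B(U)]/n=J_0+O(T^{-1/2})$. Define
\[
\bar N(U)=\E_F[\Xi B(U)]\,\{\E_F[\Lambda'B(U)]\}^{-1}.
\]
Since $\Cov(\xi_i)\preceq CI$, any random vector $w\in\mathbb R^r$ satisfies $\|\E_F[\xi_iw']\|_F\le C\|w\|_2$. As $\E_F[\Xi B_0]=0$, \eqref{BU} gives
\begin{equation}\label{Nbar}
\|\bar N(U)\|_F\le CT^{-1/2},\qquad \|\bar N(U)-\bar N(\wt U)\|_F\le CT^{-1/2}\|U-\wt U\|_T.
\end{equation}
So $U\mapsto\su(\bar N(U))$ is a contraction of $\mathcal U$, and its fixed point satisfies $\|U^\circ\|_T\le C/T$. For $M=F+U$, the left-hand side of \eqref{score} is the residual from projecting $\E_F[XB(U)]=(F+\bar N(U))\,\E_F[\Lambda'B(U)]$ on the columns of $M$. It vanishes if and only if $U=\su(\bar N(U))$. Hence $F^\circ=F+U^\circ$ exists and is unique.

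\emph{Step 2: part (a).}
Put $z^\circ=(U^\circ,0)$, $z^1=(U^1,\Pi^1)=\sE\sM z^\circ$, $B=B(U^\circ)$ and $q_i=B_i-B_{0i}$. We have $|q_i|\le C(1+|l_i-\lambda_i|)$, and therefore $|q_i|^2\le C(|q_i|+|l_i-\lambda_i|^2)$. By Lemma \ref{l1}, the vector $l_i-\lambda_i=S^{-1}(F^{\circ\prime}\xi_i-U^{\circ\prime}U^\circ\lambda_i)/T$ has conditional fourth moment at most $C/T^2$. With \eqref{BU} and the Cauchy--Schwarz inequality, $\E_F[\xi_{it}^2|q_i|^2]\le CT^{-1/2}$.

Given $F$, $q_i$ is a function of $\xi_i$ alone. Assumption \ref{a4} gives $\Var(\sum_if_i(\xi_i))\le K\sum_i\Var f_i(\xi_i)$ for square-integrable $f_i$. So, for every $t$,
\[
\Big\|\frac1n\sum_i(\xi_{it}q_i-\E_F[\xi_{it}q_i])\Big\|_2\le\frac C{n^{1/2}T^{1/4}},\qquad
\Big\|\frac1n\sum_i\lambda_i(q_i-\E_Fq_i)'\Big\|_2\le\frac C{(nT)^{1/2}}.
\]
By Lemma \ref{l2}, $U^1=\su(N+Y)$, where $N=\Xi B(\Lambda'B)^{-1}$; this expression is invariant under rotations. The last display, \eqref{Nbar} and the bounds on $Y$ give
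\[
N+Y=\bar N(U^\circ)+N_0+o_p(n^{-1/2}),
\]
both in row $t$ and in $\|\cdot\|_T$. Since $F^+N_0=O_p((nT)^{-1/2})$, \eqref{u} gives $U^1=U^\circ+N_0+o_p(n^{-1/2})$ in the same two senses. Also $\sqrt n\|\Pi^1\|\le Cn^{-1/2}$. Thus $\|z^1-z^\circ\|=O_p(n^{-1/2})$, and by contraction $\|\wh z-z^\circ\|\le2\|z^1-z^\circ\|$. Finally, Lemmas \ref{l2} and \ref{l3} give
\begin{equation}\label{last}
|\wh F_t-F_t-U_t^1|\le C\omega_t\,d(\wh\varphi,\sM z^\circ)\le C\omega_t\,\rho\,\|\wh z-z^\circ\|,
\end{equation}
which is $o_p(n^{-1/2})$. This proves (a).

\emph{Step 3: part (b).}
By \eqref{Nbar}, $\|\bar N(U^\circ)-\bar N(0)\|_F\le CT^{-3/2}$. At $U=0$ we have $B_i=(\lambda_i+g_i)/\max(\sigma_i^2+\delta_i-g_i'S_Fg_i,v_*)$. Put $\epsilon_i=|g_i|+|\delta_i|$. Then
\begin{equation}\label{taylor}
B_i(0)=B_{0i}+\frac{g_i}{\sigma_i^2}-\frac{\lambda_i\delta_i}{\sigma_i^4}+h_i+O(\epsilon_i^3),
\end{equation}
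where $h_i$ is quadratic in $(g_i,\delta_i)$ with bounded coefficients. For small $\epsilon_i$ this is Taylor's formula, because $\sigma_i^2\ge v_*+K^{-1}$. For $\epsilon_i$ bounded away from zero, every term is $O(\epsilon_i^3)$.

By Lemma \ref{l1} and Assumption \ref{a5}, $\E_F\epsilon_i^4\le C/T^2$, so $\E_F[|\xi_{it}|\epsilon_i^3]\le CT^{-3/2}$. The vector $\E_F[\xi_{it}h_i]$ is a bounded combination of third cumulants of $\xi_{it}$ with two entries of $(g_i,\delta_i)$. By Assumption \ref{a5} its norm is at most $CT^{-2}(1+\max_s|F_s|^2)$. This is $O_p(T^{-3/2})$, since the $F_s$ have bounded fourth moments. The linear terms give
\[
\E_F[\xi_ig_i']=T^{-1}\E[\xi_i\xi_i']FS_F^{-1},\qquad \E[\xi_i\delta_i]=T^{-1}\E[\xi_i|\xi_i|^2].
\]
Hence $\E_F[\Xi B(0)]/n=T^{-1}(\mathcal RFS_F^{-1}-\kappa)+O_p(T^{-3/2})$, uniformly over rows. The absolute row and column sums of $\mathcal R$ are bounded, and so are the rows of $\kappa$. Now use $\E_F[\Lambda'B(0)]/n=J_0+O(T^{-1/2})$, $U^\circ=\su(\bar N(U^\circ))$ and \eqref{u}.

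\emph{Step 4: part (c).}
Here $\pi_{ij}$ is the absolute correlation of $\xi_{it}$ and $\xi_{jt}$, so Assumption \ref{a4} follows from Assumption \ref{a2}. Assumption \ref{a5} holds by independence over $t$. Given $F$, the residual $e_i(F)=(I-FF^+)\xi_i$ is symmetric and independent of $l_i(F)$, while $v_i(F)$ is an even function of it. So $M=F$ solves \eqref{score}. \qed

\subsection{Proof of Corollary \ref{c1}}
For $k\ge1$, Proposition \ref{p1} gives $\wh\lambda_i^{(k)}-\wh\lambda_i=O_p(\rho^3)=o_p(\alpha)$ and $\wh F_t^{(k)}-\wh F_t=O_p(\rho^4)=o_p(\beta)$. With Propositions \ref{p3} and \ref{p4} this proves (a). Eventually $C\rho\le\min(n,T)^{-1/5}$. For $k$ as in (b), we then have $(C\rho)^{2k+1}\le\max(n,T)^{-4/5}$, so (b) follows from parts (a) of the same propositions. Part (c) follows from (a) and Proposition \ref{p2}(c). \qed

\subsection{Proof of the claims in Remark \ref{r:ex}}\label{app:ex}
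The sign $\varsigma\varsigma_i$ is independent of $(\xi_{it})_{t\ge2}$, so each series is i.i.d.\ Gaussian. As \eqref{score} involves only the laws of single series, $F^\circ=F$. The $\varsigma_i$ are i.i.d.\ symmetric signs, so the first cross-section is i.i.d.\ Gaussian too. Moments with an odd number of variables from date 1 vanish because of $\varsigma$. For $s,u\ge2$, the moment $\E[\xi_{i1}\xi_{j1}\xi_{ks}\xi_{lu}]$ factorizes if $i=j$. It vanishes if $i\ne j$, because the $\varsigma_i$ are centred, independent, and even in each variable. So all cumulants of orders 2 and 4 are those of an i.i.d.\ Gaussian array.

Inequality \eqref{last} does not use Assumption \ref{a4}. Here $z^\circ=0$, and $\|\wh z\|=O_p(\beta)$ by Proposition \ref{p2} and Lemma \ref{l2}. With \eqref{FZ}, this gives
\[
\wh F_1-F_1=(1+o_p(1))\,n^{-1}\sum_i\xi_{i1}B_i(0)+o_p(n^{-1/2}).
\]
Insert \eqref{taylor}, truncated after the linear terms with remainder $O(\epsilon_i^2)$. Both $n^{-1}\sum_i\xi_{i1}g_i$ and $n^{-1}\sum_i|\xi_{i1}|\epsilon_i^2$ are $O_p(1/T)$. Given $\varsigma$ the series are i.i.d., so $\sqrt T\,n^{-1}\sum_i\xi_{i1}\delta_i=\varsigma\sqrt2\,(\E|\zeta_1|)^2+o_p(1)$. As $(\E|\zeta_1|)^2=2/\pi$, the claim follows. \qed

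\section{General lemmas}\label{app:lem}

\begin{lem}\label{l1}
Let Assumptions \ref{a1}--\ref{a3} hold, and let $y$ stack the entries of $F$ and $\Xi$. Then $\Cov(y)\preceq CI$, and $\Var(y'\mathcal Ky)\le C\|\mathcal K\|_F^2$ for every nonrandom $\mathcal K$. In particular $\E\delta_i^2\le C/T$, $\E\omega_t^2\le C$, and $\E(a'\xi_i)^4\le C|a|^4$ for nonrandom $a$. For every $\epsilon>0$ there is a $K$ for which the data are regular with probability at least $1-\epsilon$, for $n,T$ large.
\end{lem}

\begin{proof}
By independence, $y$ has summable cumulants $k_{ab}$ and $k_{abcd}$ of orders 2 and 4. The covariance of $y_ay_b$ and $y_cy_d$ is $k_{abcd}+k_{ac}k_{bd}+k_{ad}k_{bc}$. Thus the covariance matrices of $(y_a)$ and of $(y_ay_b)$ have bounded absolute row sums, hence bounded norms. This proves the first two claims, and the moment bounds are special cases.

Next, $\cS(0)-\E\cS(0)$ and $\bar\delta$ are $O_p(T^{-1/2})$. We have $\|\E[\Xi'\Xi]\|\le CT$ and $\E\|\Xi'\Xi-\E[\Xi'\Xi]\|_F^2\le Cn^2T$, so $\eta^2=O_p(\alpha)$. Exchanging $n$ and $T$ gives $\eta^2=O_p(\beta)$. Hence $\eta=O_p(\rho)$.
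\end{proof}

Lemmas \ref{l2}--\ref{l5} are deterministic. They assume regular data, and in them $\rho$ can be any sufficiently small number satisfying \eqref{reg}.

\begin{lem}[E-step]\label{l2}
For $\varphi\in\cO_R$ the smoother is $M=(F+Z)H$, where
\[
H=\Lambda'B(L'B)^{-1},\qquad Z=N+Y,\qquad N=\Xi B(\Lambda'B)^{-1},\qquad Y=\mathcal T(F+N).
\]
Here $\mathcal T$ is a linear map that depends only on $\varphi$ and $\Lambda$, with $\|\mathcal T\|\le C/n$. Moreover $\|Y\|_T\le C/n$, $|Y_t|\le C\omega_t/n$, and $\sE\varphi=(\su(Z),\Pi)\in\cB_C$ with $\|\Pi\|\le C/n$. For $\varphi,\wt\varphi\in\cO_R$,
\[
\|\sE\varphi-\sE\wt\varphi\|\le C\rho\,d(\varphi,\wt\varphi),\qquad
|\su(Z)_t-\su(\wt Z)_t|\le C\omega_t\,d(\varphi,\wt\varphi).
\]
\end{lem}

\begin{proof}
Let $\mathcal Q=n^{-1}(I_T\otimes J^{-1})Q$, and let matrices of order $rT$ act on $T\times r$ matrices by stacking rows. By \eqref{estep}, $M$ is $(I+\mathcal Q)^{-1}$ applied to $XB(L'B)^{-1}=(F+N)H$. This is the stated representation, with
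\[
\mathcal T=(I_T\otimes H')^{-1}\{(I+\mathcal Q)^{-1}-I\}(I_T\otimes H').
\]
Write $d=d(\varphi,\wt\varphi)$. On $\cO_R$, the matrices $H^{\pm1}$ and $J^{\pm1}$ are bounded and change by at most $Cd$. The banded matrix $\mathcal Q$ has blocks of norm at most $C/n$, which change by at most $Cn^{-1/2}d$. The norm of such a banded matrix is at most a constant times that of its largest block. This holds both for $\|\cdot\|_T$ and for the norm $(\sum_s2^{-|s-t|}|Y_s|^2)^{1/2}$. By the Neumann series and the resolvent identity, in both norms,
\[
\|\mathcal T\|\le C/n,\qquad \|\mathcal T-\wt{\mathcal T}\|\le Cn^{-1/2}d.
\]
The matrix $B(\Lambda'B)^{-1}$ has Frobenius norm at most $Cn^{-1/2}$, and changes by at most $Cn^{-1/2}\|B-\wt B\|_n$. Hence $\|N\|_T\le C\eta$, $\|N-\wt N\|_T\le C\eta\|B-\wt B\|_n$, $|N_s|\le C|\Xi_s|/\sqrt n$ and $|N_s-\wt N_s|\le Cd|\Xi_s|/\sqrt n$. The bounds on $Y$ follow, together with
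\[
\|Z\|_T\le C\rho,\quad \|Z-\wt Z\|_T\le C\rho d,\quad |Z_t|\le C\omega_t,\quad |Z_t-\wt Z_t|\le C\omega_td.
\]
By \eqref{u}, $\su(Z)$ obeys the same bounds.

Finally, $\|V\|\le C/n$, and $\|V-\wt V\|\le Cn^{-2}(n\|J-\wt J\|+\|Q-\wt Q\|)\le Cd/n$. The matrix $\Pi$ is an average of submatrices of $V$, padded with zeros, and transformed by the inverse of $F^+M=(I+F^+Z)H$. That inverse is bounded and changes by at most $Cd$. So $\|\Pi\|\le C/n$ and $\sqrt n\|\Pi-\wt\Pi\|\le Cn^{-1/2}d$.
\end{proof}

\begin{lem}[M-step]\label{l3}
(i) Let a dot denote the derivative along a segment of states with $\|U\|_T\le1$. For every $\Xi$, regular or not, the output of \eqref{mstep} satisfies, almost everywhere on the segment,
\begin{equation}\label{star}
|\dot l_i|+|\dot B_i|\le C\Big\{\frac{|\dot U'\xi_i|}T+(\|U\|_T+|\delta_i|)\|\dot U\|_T+(1+|\delta_i|^{3/2})\|\dot P\|\Big\}.
\end{equation}
(ii) $\sM(\cZ_R)\subset\cO_C$.

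\noindent(iii) For $z,\wt z\in\cB_R$, we have $d(\sM z,\sM\wt z)\le C\rho\|z-\wt z\|$. The $i$th rows of the two aligned loading matrices differ by at most $C(1+|\delta_i|^{3/2})\|z-\wt z\|$.
\end{lem}

\begin{proof}
Since $F'U=0$, we have $S=S_F+U'U/T+P\succeq K^{-1}I$. As $s_i$ and $l_i'Sl_i$ are nonnegative and sum to $|x_i|^2/T$,
\begin{equation}\label{li}
s_i+|l_i|^2\le C(1+|\delta_i|).
\end{equation}

(i) Differentiate $Sl_i=M'x_i/T$ and use $\dot U'F=0$. This gives
\[
|\dot l_i|\le C\{|\dot U'\xi_i|/T+(\|U\|_T\|\dot U\|_T+\|\dot P\|)|l_i|\},
\]
which is bounded by the right-hand side of \eqref{star}, by \eqref{li}. Put $w_i=1/v_i$ and $e_i=x_i-Ml_i$. Since $s_i$ is a minimum over $l$, we have $\dot s_i=-2l_i'\dot U'e_i/T+l_i'\dot Pl_i$. Moreover $|\dot w_i|\le w_i^2|\dot s_i|$ and $w_i\le1/v_*$. We use two bounds on $\dot U'e_i$:
\[
w_i^2\frac{|\dot U'e_i|}T\le w_i^2\sqrt{s_i}\,\|\dot U\|_T\le C\|\dot U\|_T,\qquad
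\frac{|\dot U'e_i|}T\le\frac{|\dot U'\xi_i|}T+\|U\|_T\|\dot U\|_T|l_i|.
\]
By \eqref{li} and the first bound,
\[
|l_i||\dot w_i|\le C\{|\dot U'e_i|/T+|\delta_i|\|\dot U\|_T+(1+|\delta_i|^{3/2})\|\dot P\|\}.
\]
The second bound and $\dot B_i=w_i\dot l_i+\dot w_il_i$ now give \eqref{star}.

(ii) On $\cZ_R$ the matrices $\cS^{\pm1}$ are bounded, and so is $\theta$. We have $L=(\Lambda S_F+\Xi'M/T)S^{-1}$ with $\|\Xi'M/T\|_n\le\eta\|M\|_T\le C\rho$. So $\Lambda^+L$ and its inverse are bounded, and $\|L^a-\Lambda\|_n\le C\rho$. By \eqref{li}, $C_1^{-1}(1-|\delta_i|)\le w_i\le1/v_*$. Therefore $\Lambda'\diag(w)\Lambda/n\succeq(C_1^{-1}K^{-1}-C\bar\delta)I$. After alignment, $J$ and $\Lambda'B/n$ are within $C\rho$ of this matrix. This proves (ii).

(iii) The set $\cB_R$ is convex, and it lies in $\cZ_{2K}$ for $\rho$ small. Take the root mean square of \eqref{star} over $i$. The first term contributes at most $\eta\|\dot U\|_T$, and the second at most $C\rho\|\dot U\|_T$. For the third, $(n^{-1}\sum_i|\delta_i|^3)^{1/2}\le n^{1/4}\bar\delta^{3/2}$ and $\|\dot P\|\le n^{-1/2}\|\dot z\|$, while $n^{-1/2}+n^{-1/4}\bar\delta^{3/2}\le C\rho$. Hence $\|\dot L\|_n+\|\dot B\|_n\le C\rho\|\dot z\|$. By the proof of (ii), the aligning matrix $(\Lambda^+L)^{-1}$ is bounded, and its derivative is at most $C\rho\|\dot z\|$. So the same bound holds after alignment. The aligned $\theta$ is a Lipschitz function of $\cS$ and $\Lambda^+L$, so $n^{-1/2}\|\dot\theta\|\le C\rho\|\dot z\|$. The row bound follows from \eqref{star}, \eqref{li} and $|\dot U'\xi_i|/T\le(\sigma_i^2+\delta_i)^{1/2}\|\dot U\|_T$.
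\end{proof}

\begin{lem}[Parameters with high likelihood]\label{l4}
Let $\varphi_0=(\Lambda,(\sigma_i^2),0,I_r)$. If $\ell(\varphi)\ge\ell(\varphi_0)$, then $\sE\varphi$ is well defined and belongs to $\cZ_{2K}$.
\end{lem}

\begin{proof}
Let $\psi(s)=\min_{v\ge v_*}(\log v+s/v)$. This function is Lipschitz on $[0,\infty)$, and equals $1+\log s$ for $s\ge v_*$. We have
\[
-2\ell(\varphi_0)=T\sum_i\log\sigma_i^2+T\log\det(I+nJ_0)+\sum_t\min_f\{(X_t-\Lambda f)'W(X_t-\Lambda f)+|f|^2\}.
\]
Taking $f=F_t$ and using $n^{-1}\log n\le\rho$, we obtain $-2\ell(\varphi_0)/(nT)\le n^{-1}\sum_i\psi(\sigma_i^2)+C\rho$.

For any $\varphi$, the log-likelihood equals the posterior mean of the log-density of $X$ given the factors, minus the Kullback--Leibler divergence of the posterior from the prior (Neal and Hinton, 1998). Drop the divergence, and minimize over each $l_i$ and $v_i$. This gives $-2\ell(\varphi)/(nT)\ge n^{-1}\sum_i\psi(s_i)$, where $s_i$ is \eqref{mstep} computed from the E-step at $\varphi$.

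Now $s_i=x_i'(I-\mathcal P)x_i/T$, where $\mathcal P=MS^{-1}M'/T$ has rank at most $r$ and $0\preceq\mathcal P\preceq I$. Put $\Delta=F'(I-\mathcal P)F/T$, so that $0\preceq\Delta\preceq KI$. Then
\[
s_i=\sigma_i^2+\lambda_i'\Delta\lambda_i+\epsilon_i,\qquad
\epsilon_i=\delta_i+2\lambda_i'F'(I-\mathcal P)\xi_i/T-\xi_i'\mathcal P\xi_i/T,
\]
and $n^{-1}\sum_i|\epsilon_i|\le\bar\delta+C\eta+r\eta^2\le C\rho$. Hence $\ell(\varphi)\ge\ell(\varphi_0)$ implies $n^{-1}\sum_i\log(1+\lambda_i'\Delta\lambda_i/\sigma_i^2)\le C\rho$. The arguments of the logarithms are bounded, so Assumption \ref{a1}(a) gives $\tr\Delta\le C\rho$.

Since $\Delta=S_F-(F'M/T)S^{-1}(M'F/T)$, the matrix $F'M$ is invertible. After alignment, $\Delta=S_F-S_FS^{-1}S_F$, so that $U'U/T+P=S-S_F$ has norm at most $C\rho$. Also $\tr\Pi\le(p+1)\tr P$. Thus $\|U\|_T^2+\|\Pi\|\le C\rho$, and the claim follows from \eqref{reg}.
\end{proof}

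\begin{lem}[Fixed point]\label{l5}
There is an $R_1$, depending only on $K,r,p,v_*$, such that for $R\ge R_1$ the map $\sE\sM$ sends $\cB_R$ into $\cB_{R_1}$ and has Lipschitz constant at most $C\rho^2$ on $\cB_R$. It has a unique fixed point $\wh z$ there. The maximizers of $\ell$ are exactly the rotations of $\wh\varphi=\sM\wh z$.
\end{lem}

\begin{proof}
For $\rho$ small, $\cB_R\subset\cZ_{2K}$. By Lemmas \ref{l2} and \ref{l3}(ii), $\sE\sM$ sends $\cZ_{2K}$ into some $\cB_{R_1}$. The Lipschitz bound follows from Lemmas \ref{l2} and \ref{l3}(iii), and Banach's theorem gives $\wh z$.

Start the algorithm at any $\varphi$ with $\ell(\varphi)\ge\ell(\varphi_0)$. By Lemma \ref{l4} its first state lies in $\cZ_{2K}$, so the later states converge to $\wh z$. The map $\sM$ is continuous. The function $\ell$ is continuous, invariant under rotations, and nondecreasing along the iterates. Hence $\ell(\varphi)\le\ell(\wh\varphi)$. This applies in particular to $\varphi_0$, so $\wh\varphi$ is a global maximizer.

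If $\varphi$ is any maximizer, an iteration cannot increase $\ell$, and therefore leaves $\varphi$ unchanged. Its sequence of states is then constant and converges to $\wh z$. So $\sE\varphi=\wh z$, and $\varphi$ is a rotation of $\sM\wh z$.
\end{proof}

\begin{lem}[Population maximizer]\label{l6}
Under Assumptions \ref{a1}--\ref{a3}, for $n,T$ large, $\E\ell$ has a maximizer that is unique up to rotation. Its aligned version $\varphi^\circ$ belongs to $\cO_C$ and satisfies $\|B^\circ-B_0\|_n\le C/n$. It is reproduced by an E-step followed by the aligned M-step in which all sample moments are replaced by their expectations.
\end{lem}

\begin{proof}
Regard the columns of $F$, $\Xi$ and $M$ as elements of the Hilbert space of square-integrable random vectors in $\mathbb R^T$, with inner product $\E[a'b]$ in place of $a'b$. The E-step \eqref{estep} is linear in the data and is unchanged. The M-step \eqref{mstep} becomes the unique maximizer of the expectation of the usual M-step objective. It therefore increases $\E\ell$, strictly except at a fixed point.

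Apart from the bounds at a given date, which are not needed here, the proofs of Lemmas \ref{l2}--\ref{l5} use only inner products and operator norms. The likelihood bounds in Lemma \ref{l4} are taken in expectation, before minimizing over $l_i$ and $v_i$. So these lemmas apply in the Hilbert space, with $\ell$ replaced by $\E\ell$. There $\delta_i=0$, $\eta^2=\|\Gamma^\xi\|/n$, and $\cS(0)$ is replaced by its expectation, so \eqref{reg} holds with $\rho=n^{-1/2}$. Lemma \ref{l5} gives a fixed point $z\in\cB_C$ and $\varphi^\circ=\sM z\in\cO_C$. Since $\E[F'\xi_i]=0$, the parameter $\sM0$ has $L=\Lambda$ and $v_i=\sigma_i^2$. By Lemma \ref{l3}(iii), $\|B^\circ-B_0\|_n\le C\rho\|z\|\le C/n$.
\end{proof}

\end{document}
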